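# Pole-Free Sectors of the Tritronquée Solutions of the Third and Fourth Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tritronquée solutions of the third and fourth Painlevé equations have power series asymptotics in sectors of opening $2\pi$ and $\pi$. The analogue of Dubrovin's conjecture would assert that these sectors contain no poles at all, down to the origin. In this form it is false. We prove it for the tau function, for all real parameters in an explicit fundamental domain of the Bäcklund translations. The result covers every tritronquée family of the generic third equation and of the fourth equation. On smaller explicit parameter regions we show that the solutions themselves are pole-free and that their Borel summed representations converge in the whole sector.

*Key words:* the third and fourth Painlevé equations; tritronquée solutions; Dubrovin conjecture; pole-free sectors; tau function

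*Mathematics Subject Classification:* 34M55; 34M30; 47B35

## 1 Introduction

A tritronquée solution of a Painlevé equation is singled out by a power series asymptotic expansion in a sector of maximal opening. Asymptotic methods exclude poles only far from the origin, whereas applications use these solutions at finite values of the variable.

Dubrovin, Grava and Klein [6] conjectured that the tritronquée solution of $\mathrm{P_I}$ has no pole anywhere in its sector, and this was proved by Costin, Huang and Tanveer [5]. Novokshenov proposed a more general conjecture (see [8]). For $\mathrm{P_{II}}$, Bertola [2] obtained pole-free regions for the Ablowitz–Segur solutions from an operator norm estimate, and Huang, Xu and Zhang [8] settled the case of the Hastings–McLeod solution. The proofs in [5, 8] use accurate approximations to one fixed solution.

We consider the two-parameter equations

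$$\mathrm{P_{III}}:\quad y''=\frac{y'^2}{y}-\frac{y'}{x}+\frac{\alpha y^2+\beta}{x}+y^3-\frac1y,\tag{1.1}$$

$$\mathrm{P_{IV}}:\quad y''=\frac{y'^2}{2y}+\frac32y^3+4xy^2+2(x^2-\alpha)y+\frac{\beta}{y},\qquad \beta=-2k^2.\tag{1.2}$$

Lin, Dai and Tibboel [11] studied their tronquée solutions and remarked that it is unclear whether Dubrovin's conjecture has analogues for the other Painlevé equations. Xia [19] determined the sectors, the Borel summed representations and the large poles near the boundaries. The pole fields of (1.2) were explored numerically in [14].

The poles of a solution of (1.1) or (1.2) are simple, with residue $\varepsilon=\pm1$. The poles with a given residue are the zeros of a tau function $\tau_\varepsilon$ [13]. For $\mathrm{P_I}$ there is only one tau function, and Dubrovin's conjecture says that it does not vanish in the sector. This is the statement that we extend.

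**Main result.** *Fix $\varepsilon=\pm1$ and any family of tritronquée solutions of (1.1) or (1.2). There is an explicit fundamental domain of the Bäcklund translations, in the real $(\alpha,\beta)$-plane or $(\alpha,k)$-plane respectively, on which $\tau_\varepsilon$ has no zeros in the whole sector.*

The precise statements are Theorems 3.1, 3.3 and 3.4. They also give regions where both residues are excluded. For example, when $\alpha=\beta=0$, each tritronquée solution $y\sim-2x/3$ of (1.2) is analytic in a closed half-plane. Notes 3.2 and 3.5 show that the parameters must be restricted and that, for (1.1), the main result fails with $y$ in place of $\tau_\varepsilon$. We do not determine the largest parameter regions, and we do not treat the degenerate third equation.

We represent the Hamiltonian by a Marchenko equation on $L^2(0,\infty)$. This way of producing Painlevé functions goes back to Ablowitz and Segur [1] and to McCoy, Tracy and Wu [12]. Our kernel for (1.1) is that of [12, 18] with a different contour. Parameters are identified by Wiener–Hopf factorization, in the spirit of [17].

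For (1.1) and for the solutions $y\sim-2x/3$ of (1.2), a norm estimate as in [2] does not reach a fundamental domain. The main step is to deform the contour so that the operator splits into a part with nonnegative real part and a remainder of norm less than one.

Section 2 contains the results on three normalized equations. Section 3 applies them to (1.1) and (1.2), and Section 4 contains the proofs. The parameters $\alpha,\beta,k$, and those of Section 2, are real throughout.

## 2 Solutions of the normalized equations

### 2.1 The equations and uniqueness

The first equation has parameters $\theta,\nu$:

$$\sigma''''+4\big(2(\sigma/x)'-1\big)\sigma''-4(\sigma/x)''(\nu-\sigma')=0,\tag{2.1}$$

$$\sigma\sim\sum_{j\ge0}c_jx^{-j},\qquad c_0=\frac{\theta^2}{2}-\frac18,\qquad \arg x=\frac\pi2 .$$

The second has parameters $\theta_1,\theta_2,\theta_3$ with sum zero:

$$H''''+12H'H''+\tfrac43\big(x^2H''+5xH'+3H\big)=0,\tag{2.2}$$

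$$H\sim\sum_{j\ge1}c_jx^{-j},\qquad c_1=\frac32\sum\theta_j^2-\frac13,\qquad c_3=-\frac{27}{2}\theta_1\theta_2\theta_3,\qquad\arg x=0 .$$

The third has parameters $m_1,m_2$, and we write $m=m_1+m_2$:

$$H''''+12H'H''+8mH''-4\big(x^2H''+xH'-H\big)=0,\tag{2.3}$$

$$H\sim\sum_{j\ge1}c_jx^{-j},\qquad c_1=-m_1m_2,\qquad\arg x=\frac\pi4 .$$

We call a solution *normalized* if it has the indicated expansion as $x\to\infty$ in some open sector containing the indicated ray.

**Proposition 2.1.** *Each of (2.1)–(2.3) has at most one normalized solution.*

### 2.2 Solutions of (2.1) and (2.2) in a half-plane

Let $E_r$, $E^+_r$, $E^-_r$ be the rank one operators on $L^2(0,\infty)$ with kernel $e^{-r(\zeta a+\bar\zeta b)}$, where $\zeta=1$, $e^{i\pi/6}$, $e^{-i\pi/6}$ respectively. They are nonnegative for $r>0$. For $|\arg r|<\pi/2$, respectively $|\arg r|<\pi/3$,

$$\|E_r\|=\frac1{2\operatorname{Re}r},\qquad \|E_r^\pm\|=\big(3(\operatorname{Re}r)^2-(\operatorname{Im}r)^2\big)^{-1/2}.\tag{2.4}$$

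By (A.1) in the Appendix,

$$\int_0^\infty E_r\,dr\le\pi,\qquad\int_0^\infty(E_r^++E_r^-)\,dr\le2\pi.\tag{2.5}$$

For $\operatorname{Re}x>0$, $\rho>0$, $t\ge0$ and $|\nu|<1$ define

$$F_{\rm III}(x,\rho)=\frac{\cos\pi\theta}{\pi}\int_0^\infty\Big(\frac{\rho-r}{\rho+r}\Big)^{\nu}e^{-2xr}E_r\,dr,$$

$$F_{\rm IV}(x,t)=\frac{\chi}{2\pi}\int_0^\infty e^{-\sqrt3(xr-itr^2)}E_r^+\,dr+\frac{\bar\chi}{2\pi}\int_0^\infty e^{-\sqrt3(xr+itr^2)}E_r^-\,dr.$$

Here $\chi=\sum_je^{2\pi i\theta_j}$. The power equals $1$ at $r=0$ and is continued below $r=\rho$.

Near $r=0$ these integrals define bounded operators by (2.5), and the remaining parts converge in norm. Turning the ends of the contours continues $F_{\rm III}$ analytically to $|\arg x|<\pi$. For $t>0$ it continues $F_{\rm IV}$ to all $x\in\mathbb C$.

If $F$ is one of these operators and $1+F$ is invertible, the kernel of $(1+F)^{-1}-1$ is

$$\gamma(a,b)=-F(a,b)+\int_0^\infty F(a,s)\big((1+F)^{-1}F(\cdot,b)\big)(s)\,ds .$$

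We put $h[F]=\gamma(0,0)$. It is analytic in $x$ wherever $1+F$ is invertible. Finally, with $\psi=\Gamma'/\Gamma$, let

$$\Lambda(\nu)=1+\frac1\pi\Big(\psi\big(\tfrac12\big)-\psi\big(\tfrac{1-\nu}2\big)\Big),\qquad 0\le\nu<1.$$

**Theorem 2.2.**

(i) *Assume either that $|\theta|,|\nu|\le\frac12$, or that $|\theta|,|\nu|<1$ and $|\cos\pi\theta|\,\Lambda(|\nu|)<1$. Then there is $\delta>0$ such that $\operatorname{Re}(1+F_{\rm III})\ge\delta$ for all $\rho>0$ and $\operatorname{Re}x\ge0$, $x\ne0$.*

(ii) *Assume either that $\max|\theta_j|\le\frac13$, or that $\max|\theta_j|<\frac12$ and $|\chi|<1$. Then there is $\delta>0$ such that $\operatorname{Re}(1+F_{\rm IV})\ge\delta$ for all $t>0$ and $\operatorname{Re}x\ge0$.*

**Theorem 2.3.** *Under the respective assumptions of Theorem 2.2:*

(i) *$\sigma(x)=x\,h[F_{\rm III}(x,1)]$ is the normalized solution of (2.1). It is analytic for $|\arg x|\le\pi/2$, $x\ne0$.*

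(ii) *$H(x)=h[F_{\rm IV}(x,\frac34)]$ is the normalized solution of (2.2). It is analytic for $\operatorname{Re}x\ge0$.*

### 2.3 Solutions of (2.3) in a half-plane

For $|m|<1$, $\operatorname{Re}x>0$ and $t\in i\mathbb R$ let

$$I_n(x,t;m)=\int_{(0,\infty)^n}\frac{\prod_{j=1}^n e^{-xr_j}\big(r_j^{m}e^{tr_j^2}\big)^{(-1)^{j-1}}}{\prod_{j=1}^{n-1}(r_j+r_{j+1})}\,dr_1\cdots dr_n .$$

**Theorem 2.4.** *Assume*

$$|m_1|+|m_2|\le1,\qquad|\sin\pi m_1\sin\pi m_2|\le\cos^2\frac{\pi m}2.\tag{2.6}$$

*Let $\lambda=\pi^{-2}\sin\pi m_1\sin\pi m_2$. Then the normalized solution of (2.3) is analytic for $-\pi/4<\arg x<3\pi/4$. It is given there by the absolutely convergent series*

$$H(x)=e^{-i\pi/4}\sum_{n\ge1}(-\lambda)^nI_{2n}\big(e^{-i\pi/4}x,-\tfrac i4;m\big),\tag{2.7}$$

*read as $0$ if $\lambda=0$. Condition (2.6) holds in particular when $m_1m_2\le0$ and $|m_1-m_2|\le1$.*

## 3 Normalizations and tritronquée solutions of $\mathrm{P_{III}}$ and $\mathrm{P_{IV}}$

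We use the following existence result from [19, Section 3]. For each formal solution and each sector listed below, there is a solution asymptotic to that series in all closed subsectors. This is the tritronquée solution. Solutions of (1.1) are meromorphic on the Riemann surface of $\log x$, and those of (1.2) are meromorphic in $\mathbb C$.

### 3.1 Tritronquée solutions of $\mathrm{P_{III}}$

Let $y$ be the solution of (1.1) with

$$y\sim1-\frac{\alpha+\beta}{4x}+\cdots,\qquad-\frac\pi2<\arg x<\frac{3\pi}2 .$$

The other tritronquée solutions reduce to this one by complex conjugation and by the substitutions $y(x)\mapsto Ay(Ax)$, $\beta\mapsto A^2\beta$, with $A^4=1$.

For $\varepsilon=\pm1$ put $Y=1/y$ and

$$\theta=\frac{\alpha+\beta}4-\frac\varepsilon2,\qquad\nu=\frac{\alpha-\beta}4-\frac\varepsilon2,\qquad S=\frac x2\big(y^2-\varepsilon y'-1\big)+\frac{\alpha-\varepsilon}2y,$$

$$2\sigma=(SY-\theta-\nu)^2+xS(Y^2-1)+2\nu x(1-Y)-\tfrac14.\tag{3.1}$$

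The tau function is defined by $x\tau_\varepsilon'/\tau_\varepsilon=\sigma$. We show in Section 4.5 that $\sigma$ is the normalized solution of (2.1).

**Theorem 3.1.** *Let $T=\{x\ne0:-\pi/2\le\arg x\le3\pi/2\}$.*

(i) *If $|\alpha-2\varepsilon|+|\beta|\le2$, then $\sigma$ is analytic in $T$, and $y$ has no pole of residue $\varepsilon$ in $T$.*

(ii) *If $|\alpha|+|\beta|<2$ and*

$$\Big|\sin\frac{\pi(\alpha+\beta)}4\Big|\;\Lambda\Big(\frac12+\frac{|\alpha-\beta|}4\Big)<1,$$

*then $y$ has neither poles nor zeros in $T$.*

**Note 3.2.** Part (i) does not extend to the other residue, even at the center of the square. For $\alpha=2$, $\beta=0$ we have $y=K_0(x)/K_1(x)$. With $x=ze^{i\pi}$ and $\arg z$ near $\pi/2$,

$$K_1(x)=-\sqrt{\pi/(2z)}\,\Big(2e^{-z}\big(1+O(1/z)\big)+ie^{z}\big(1+O(1/z)\big)\Big).$$

Hence $y$ has infinitely many poles with $\operatorname{Re}z\to\frac12\log2$. They lie in the interior of $T$ and have residue $-1$.

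### 3.2 Tritronquée solutions of $\mathrm{P_{IV}}$

For $\varepsilon=\pm1$ put

$$l=\frac{\alpha+\varepsilon+k}2,\qquad(\theta_1,\theta_2,\theta_3)=(0,k,l)-\frac{k+l}3(1,1,1),\qquad N=\frac{y^2+2xy+2k-\varepsilon y'}4,$$

$$\sigma=\frac{2N(N-k)}y-y(N-l)-2xN+\frac{2(k+l)}3x.\tag{3.2}$$

Here $\tau_\varepsilon'/\tau_\varepsilon=\sigma$. The formal solutions are series in odd powers of $x$, and we number the cases as in [19].

#### 3.2.1 Case 1

Let $y\sim-2x/3$ in one of the four half-planes $T=\{|\arg x-n\pi/2|<\pi/2\}$. The normalization is $H=\sigma-4x^3/27$.

**Theorem 3.3.**

(i) *If $|\alpha+\varepsilon|\le1$ and $|\alpha+\varepsilon|+3|k|\le2$, then $\sigma$ is analytic in the closed half-plane $\overline T$, and $y$ has no pole of residue $\varepsilon$ in $\overline T$.*

(ii) *If $|\alpha|<|k|<\frac12$, or if $\alpha=k=0$, then $y$ is analytic in $\overline T$.*

#### 3.2.2 Cases 2 and 3

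Let $T$ be one of the four half-planes $\{|\arg x-\pi/4-n\pi/2|<\pi/2\}$. We attach an index $j$ to the solution according to its behavior in $T$:

- $j=3$ if $y\sim-2x$ (Case 2);
- $j=1$ if $y\sim-k/x$, and $j=2$ if $y\sim k/x$, where $k\neq0$ (Case 3).

Let $m_1,m_2$ be the two numbers $\theta_i-\theta_j$, $i\ne j$. The normalization is $H=\sigma+2\theta_jx$.

**Theorem 3.4.**

(i) *If (2.6) holds, in particular if $m_1m_2\le0$ and $|m_1-m_2|\le1$, then $\sigma$ is analytic in $T$, and $y$ has no pole of residue $\varepsilon$ in $T$.*

(ii) *Suppose that $y\sim A/x$, $A\ne0$, with*

$$2|A|+|\alpha-A|<1,\qquad2\Big|\sin\pi A\,\cos\frac{\pi(\alpha-A)}2\Big|+\Big|\sin\frac{\pi(\alpha-3A)}2\Big|\le1.$$

*Then $y$ is analytic in $T$.*

**Note 3.5.** The Bäcklund translations [13] are generated by $(\alpha,\beta)\mapsto(\alpha+2,\beta\pm2)$ for (1.1), and by $(\alpha,k)\mapsto(\alpha+1,k\pm1)$ for (1.2). On $(m_1,m_2)$ they act as the lattice $\mathbb Z^2$. The square in Theorem 3.1(i), the hexagon in Theorem 3.3(i) and the pair of triangles in Theorem 3.4(i) are closed fundamental domains for these actions. Thus, in each family, every real parameter value is equivalent to one that is covered.

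Some restriction on the parameters is necessary. For example, the rational solution $y=-2x/3+4x/(2x^2+3)$ of (1.2), with $\alpha=2$ and $k=1/3$, is tritronquée in the upper half-plane and has a pole there.

### 3.3 Borel summed representations

In [19] a tritronquée solution is written in terms of a function $h^\pm(w)=O(w^{-2})$, where $w$ is a constant multiple of $x$ for (1.1) and of $x^2$ for (1.2). If $\mp\phi\in(0,\pi)$ and $\operatorname{Re}(we^{i\phi})$ is large enough, then

$$h^\pm(w)=\int_0^{\infty e^{i\phi}}e^{-wp}H_0(p)\,dp,\tag{3.3}$$

where $H_0$ is the Borel transform of the formal solution.

**Corollary 3.6.** *Under the assumptions of part (ii) of Theorem 3.1, 3.3 or 3.4, we have $H_0(p)=O(e^{\delta|p|})$ on each of these rays, for every $\delta>0$. Hence (3.3) holds whenever $\operatorname{Re}(we^{i\phi})>0$, and these integrals represent the solution in its whole open sector.*

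## 4 Proofs and further results

### 4.1 Proof of Proposition 2.1

Substituting the series into (2.1), (2.2), (2.3) expresses

$$j(j+1)c_j,\qquad(j-1)(j-3)c_j,\qquad(j^2-1)c_j,$$

respectively, through earlier coefficients. So two normalized solutions have the same expansion. Their difference $d$ and its derivatives therefore decay faster than any power on the ray.

Subtracting the two equations gives

$$d''''+\kappa x^{2n}g=O\big(|x|^{n-1}\big)\big(|d''|+|d'/x|+|d/x^2|\big),\qquad g=d''+\frac{b_1d'}x+\frac{b_0d}{x^2}.$$

In the three cases, $(n,\kappa,b_1,b_0)$ equals $(0,-4,0,0)$, $(1,\frac43,5,3)$ and $(1,-4,1,-1)$.

Let $Z=\big(d/x^2,\ d'/x,\ g,\ g'/(\sqrt\kappa x^n)\big)$. Then

$$Z'=\sqrt\kappa\,x^n(0,0,Z_4,-Z_3)+O(|Z|/|x|).$$

In each case $\sqrt\kappa\,x^n dx$ is real on the ray, so the first term does not change $|Z|$. By Gronwall's inequality, either $Z\equiv0$ or $|Z|$ is bounded below by a multiple of a power of $|x|$. Hence $d\equiv0$. ∎

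### 4.2 Proof of Theorem 2.2

Dilations of $(0,\infty)$ act unitarily on $L^2$, so we may take $\rho=1$ and $\sqrt3\,t=1$. By continuity it suffices to treat $\operatorname{Re}x>0$.

We bound $\operatorname{Re}\int f(r)E_r\,dr$ from below piece by piece, and likewise for $E_r^\pm$.

- Any piece of the contour contributes at least $-\int|f|\,\|E_r\|\,|dr|$.
- On a real interval $E_r\ge0$, so $|f|$ may be replaced by the negative part of $\operatorname{Re}f$. In particular, real intervals on which $\operatorname{Re}f\ge0$ can be discarded.

#### 4.2.1 Proof of (i)

Write $2x=\eta+i\xi$, $W(r)=\big(\frac{1-r}{1+r}\big)^\nu$ and $G=\int_0^\infty We^{-2xr}E_r\,dr$.

Split $W$ into a term of modulus at most $1$ and a term of modulus $(|W|-1)_+$. By (2.4), (2.5) and the substitution $v=|1-r|/(1+r)$,

$$\|G\|\le\pi+\int_0^1\frac{2(v^{-|\nu|}-1)}{1-v^2}\,dv=\pi\Lambda(|\nu|).$$

This settles the second alternative.

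Now let $|\theta|,|\nu|\le\frac12$, so that $0\le\cos\pi\theta\le1$. It is enough to show that $\operatorname{Re}G\ge-L/2$ with $L\le5.84<2\pi$. On all branches, $|W|\le\sqrt3$ when $0\le\operatorname{Re}r\le\frac12$ or $\operatorname{Re}r\ge2$. Also

$$\int_{1/2}^1|W|\frac{dr}r=\int_1^2|W|\frac{dr}r\le\frac\pi3+\operatorname{arccosh}2<2.37.$$

Vertical half-lines are taken in the direction in which $e^{-i\xi r}$ decays.

*If $|\xi|\le\pi/2$*, let $R=\max(2,1/|\xi|)$. Use $(0,R)$ followed by the vertical half-line from $R$. The interval $(0,1)$ is discarded. On $(2,R)$ the phase of the integrand is $\pi\nu-\xi r$, whose cosine is at least $-|\xi|r$. Hence

$$L\le2.37+\sqrt3\,|\xi|(R-2)+\frac{\sqrt3}{R|\xi|}\le2.37+2\sqrt3<5.84 .$$

For $\xi=0$ the whole half-line is discarded.

*If $\pi/2\le|\xi|\le\pi$*, use the same contour with $R=2$ and discard $(0,\frac12)$. Then $L\le4.74+\sqrt3/\pi<5.3$.

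*If $|\xi|\ge\pi$*, let $R=\pi/(2|\xi|)\le\frac12$ and discard $(0,R)$. Replace $(R,1)$ by the vertical half-lines from $R$ and from $1$. Replace $(1,\infty)$ by the vertical half-line from $1$. On $r=1\pm is$ we have $|W|\le1+\sqrt{2/s}$. Therefore

$$L\le\frac{2\sqrt3}\pi+2\Big(\frac1{|\xi|}+\sqrt{\frac{2\pi}{|\xi|}}\Big)<4.6 .$$

This proves (i).

#### 4.2.2 Proof of (ii): reduction to $\chi=3$

Regard $\chi$ as a free complex parameter. The operator $F_{\rm IV}$ is real-linear in $\chi$, so the set of $\chi$ for which the conclusion holds is convex. By (2.5), $\|F_{\rm IV}\|\le|\chi|$, so this set contains the open unit disk. This settles the second alternative.

Let $\mathcal K$ be the convex hull of the open unit disk and the point $3$. It contains $[0,3]$ and the triangle

$$\operatorname{Re}\chi>\tfrac13,\qquad\sqrt8\,|\operatorname{Im}\chi|<3-\operatorname{Re}\chi .$$

We claim that $\max|\theta_j|\le\frac13$ implies $\chi\in\mathcal K$. After a permutation and possibly a change of sign, $\theta_1=\max|\theta_j|$. Then $\theta_{2,3}=-\theta_1/2\pm s$ with $|s|\le\theta_1/2$. With $\phi=\pi\theta_1\in[0,\pi/3]$,

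$$\chi=e^{2i\phi}+2e^{-i\phi}\cos2\pi s .$$

This point lies on the segment joining $1+2\cos2\phi\in[0,3]$ to $\chi_*=e^{2i\phi}+2e^{-i\phi}$. For $\phi=0$ we have $\chi_*=3$. For $\phi>0$,

$$\operatorname{Re}\chi_*\ge\frac12,\qquad\frac{|\operatorname{Im}\chi_*|}{3-\operatorname{Re}\chi_*}=\frac{\sin\phi}{2+\cos\phi}\le\frac{\sqrt3}5<\frac1{\sqrt8}.$$

So $\chi_*\in\mathcal K$, and the claim follows. It remains to treat $\chi=3$.

#### 4.2.3 Proof of (ii) for $\chi=3$

Write $\sqrt3x=\eta+i\xi$, $P(r)=r^2-\xi r$ and

$$G^\pm(\xi)=\int_0^\infty e^{-\eta r+iP(r)}E_r^\pm\,dr,\qquad\text{so that}\qquad F_{\rm IV}=\frac3{2\pi}\big(G^+(\xi)+G^-(-\xi)^*\big).$$

We prove

$$\operatorname{Re}G^\pm(\xi)\ge-0.42\quad(\xi\le\sqrt{2\pi}),\qquad\operatorname{Re}G^\pm(\xi)\ge-1.63\quad(\xi>\sqrt{2\pi}).\tag{4.1}$$

Since one of $\xi,-\xi$ is nonpositive, (4.1) gives $\operatorname{Re}(1+F_{\rm IV})\ge1-\frac{3}{2\pi}\cdot2.05>0.02$.

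Put $c=\sqrt{3/2}$. On a half-line $r=R+(1\pm i)s$, with $R>0$ and $s\ge0$, (2.4) gives

$$\|E_r^\pm\|\,|dr|\le\frac{ds}{s+cR}.$$

We also use the standard bound for the exponential integral,

$$\int_0^\infty\frac{e^{-us}}{s+v}\,ds\le\log\Big(1+\frac1{uv}\Big),\qquad u,v>0.$$

*Suppose $\xi\le\sqrt{2\pi}$.* Let $R$ be the positive root of $P(R)=\pi/2$. On $(0,R)$ we have $|P|\le\pi/2$, so this interval is discarded. Continue along $r=R+(1+i)s$. There $\operatorname{Im}P\ge P'(R)s\ge\pi s/(2R)$. The norm of this piece is at most $\log(1+2/(\pi c))<0.42$.

*Suppose $\xi>\sqrt{2\pi}$.* Put

$$r_0=\xi/2,\qquad d=\sqrt{r_0^2-\pi/2},\qquad R=r_0-d .$$

On $(0,R)$ we have $-\pi/2\le P\le0$, so this interval is discarded. The rest of the contour consists of two pieces, the second of which passes through the saddle point $r_0$:

$$\Gamma_1:\ r=R+(1-i)s,\quad0\le s\le d/2;\qquad\Gamma_2:\ r=r_0+(1+i)s,\quad s\ge-d/2 .$$

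On $\Gamma_1$ we have $\operatorname{Im}P=2s(d-s)\ge sd$. The norm of this piece is therefore at most

$$\min\Big\{\log\Big(1+\frac d{2cR}\Big),\ \log\Big(1+\frac1{cRd}\Big)\Big\}.$$

As $d$ grows, $R$ decreases and $Rd=\pi/4-R^2/2$ increases. So the first entry increases and the second decreases. They agree at $d=\sqrt2$, where $R>0.475$. Hence the minimum is less than $0.80$.

On $\Gamma_2$ we have $\operatorname{Im}P=2s^2$. By (2.4), $\|E^\pm_r\|^{-2}\ge3r_0^2$ for $s\ge0$, and $\|E^\pm_r\|^{-2}\ge2(r_0+s)^2$ for $-r_0/2\le s\le0$. So the norm of this piece is at most

$$\frac{\sqrt{\pi/12}}{r_0}+\int_0^{d/2}\frac{e^{-2v^2}}{r_0-v}\,dv.\tag{4.2}$$

If $r_0\le1.7$, then $d/r_0<0.676$. Since $r_0>\sqrt{\pi/2}$, (4.2) is at most $6^{-1/2}-\log(1-0.338)<0.83$.

If $r_0\ge1.7$, extend the integral to $(0,r_0/2)$ and apply Chebyshev's inequality for a decreasing and an increasing factor. Then (4.2) is at most

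$$\frac{\sqrt{\pi/12}+\sqrt{\pi/2}\,\log2}{r_0}<0.83 .$$

Adding the two pieces proves (4.1). ∎

### 4.3 Proof of Theorem 2.3

Analyticity follows from Theorem 2.2. Write $h(x,\rho)=h[F_{\rm III}]$ in case (i) and $h(x,t)=h[F_{\rm IV}]$ in case (ii). Dilation gives, respectively,

$$h(x,\rho)=\sigma(\rho x)/x,\qquad h(sx,s^2t)=h(x,t)/s\quad(s>0).\tag{4.3}$$

In $F_{\rm III}$ we move the contour to the ray $\arg r=-\pi/4$. This is allowed for $x$ near the positive real or positive imaginary axis.

#### 4.3.1 The differential equations

Both kernels have the form $\int e^{-pa-qb}\,d\mu$ with $(p,q)=(\zeta r,\bar\zeta r)$. First replace $\mu$ by finitely many atoms whose masses $C_j$ have the same dependence on $x,\rho,t$. Then

$$h=\partial_x\log\det\Big(\delta_{ij}+\frac{C_i}{p_i+q_j}\Big),$$

which is the multisoliton formula.

In case (i), take $r_j,C_j>0$. Then $-2h_x$ is a reflectionless potential, and $g_j=-C_j\,\partial h/\partial C_j$ is the square of its normalized bound state with energy $-r_j^2$ [7]. Hence

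$$g_j'''+8h_xg_j'+4h_{xx}g_j=4r_j^2g_j',\qquad h_x=2\sum r_jg_j,\qquad h_\rho=-2\nu\sum\frac{r_jg_j}{\rho^2-r_j^2}.$$

It follows that $S=\nu-h_\rho$ satisfies

$$S_{xxx}+4(2h_x-\rho^2)S_x+4h_{xx}S=0.\tag{4.4}$$

This is a rational identity in $r_j,C_j$, so it also holds for complex values.

In case (ii), $C_j$ is proportional to $e^{-(p_j+q_j)x+(p_j^2-q_j^2)t}$. The determinant is a KP tau function [16]. It does not depend on the third KP time, because $p_j^3+q_j^3=0$. So $h$ satisfies the Boussinesq equation

$$h_{xxxx}+12h_xh_{xx}+3h_{tt}=0.\tag{4.5}$$

Now return to the continuous measures and replace $F$ by $zF$. For small $z$,

$$\gamma(a,b)=\sum_{n\ge1}(-z)^n\int\frac{e^{-p_1a-q_nb}\,d\mu_1\cdots d\mu_n}{(q_1+p_2)\cdots(q_{n-1}+p_n)} .\tag{4.6}$$

For $x>0$ the series converges absolutely, since the kernel $1/(|r|+|r'|)$ is bounded on $L^2$. It can be differentiated termwise, because the factors produced are absorbed by the exponentials.

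The coefficient of $z^n$ on the left side of (4.4) or (4.5) is the integral of a rational function against $\mu^{\otimes n}$. The symmetrization of this function vanishes, since it is the coefficient of $C_1\cdots C_n$ in the identity for $n$ atoms. So (4.4) and (4.5) hold for small $z$.

In case (ii) we also have

$$h_t=\partial_x\big[(\partial_a-\partial_b)\gamma(0,0)\big].\tag{4.7}$$

To see this, multiply numerator and denominator in (4.6) by $q_n+p_1$ and average over cyclic shifts. On both sides of (4.7) the numerator becomes $\frac1n\sum(p_j+q_j)\sum(p_j^2-q_j^2)$.

By Theorem 2.2, $1+zF$ is invertible for $0\le z\le1$. The three identities therefore continue analytically to $z=1$.

By (4.3), equation (4.4) at $\rho=1$ is (2.1). In case (ii), (4.3) gives $4t^2h_{tt}=x^2h_{xx}+5xh_x+3h$, so (4.5) at $t=\frac34$ is (2.2).

#### 4.3.2 The expansions

For $x$ near $i$, $F_{\rm III}$ is a smooth function of $1/\rho\in[0,1]$. For $x$ near $1$, $F_{\rm IV}$ is a smooth function of $t\in[0,1]$. Indeed, differentiation inserts factors bounded by positive powers of $|r|$, and the resulting integrals converge in norm. The same holds for $F(0,\cdot)$, $F(\cdot,0)$ and $F(0,0)$.

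The bounds of Theorem 2.2 persist at $1/\rho=0$ and $t=0$. By compactness, $1+F$ is invertible on these parameter intervals for all $x$ in a neighborhood of $i$, respectively $1$. Taylor's formula and (4.3) now give full asymptotic expansions of $\sigma$ and $H$ in sectors about the required rays.

To find the coefficients, note that at $1/\rho=0$ or $t=0$ the kernel is $F_0(x+a,x+b)$, with $F_0$ homogeneous of degree $-1$. We apply Lemma A.1 for $x>0$ and continue analytically in $x$.

In case (i) the symbol is $M=1+\cos\pi\theta/\cosh\pi\omega$. By (A.2), $c_0=-\ell(0)=\theta^2/2-1/8$.

In case (ii), (A.1) gives

$$M=1+\frac{\chi e^{-\pi\omega/3}+\bar\chi e^{\pi\omega/3}}{2\cosh\pi\omega}=\frac{\prod_j2\cosh(\pi\omega/3+i\pi\theta_j)}{2\cosh\pi\omega}.\tag{4.8}$$

By (A.3), $\ell(0)=\frac13-\frac32\sum\theta_j^2$ and $\ell'(0)=-\frac92\theta_1\theta_2\theta_3$. Lemma A.1 and (4.7) give $h(x,0)=-\ell(0)/x$ and $h_t(x,0)=4\ell'(0)/x^3$. Hence $c_1=-\ell(0)$ and $c_3=3\ell'(0)$, which are the values required in (2.2). ∎

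### 4.4 Proof of Theorem 2.4

Put $b=m_1-m_2\in[-1,1]$. Then

$$\pi^2\lambda=\cos^2\frac{\pi b}2-\cos^2\frac{\pi m}2.$$

If $m_1m_2\le0$, then $|m|\le|b|$, and this identity gives the last assertion of the theorem.

If $\lambda=0$, then $m_1m_2=0$ and $H=0$ is the normalized solution. Otherwise (2.6) forces $|m|<1$.

*Convergence.* In $I_{2n}(x,0;m)$, multiply numerator and denominator by $r_{2n}+r_1$, and average over cyclic shifts by an even number of places. The new factor in the numerator becomes $\frac1n\sum r_j$. Now integrate out the common scale of the $r_j$. In logarithmic variables, what remains is a convolution of $2n$ kernels $e^{\pm ms/2}/(2\cosh\frac s2)$ with alternating signs, evaluated at $0$. Thus

$$I_{2n}(x,0;m)=\frac1{2\pi nx}\int_{\mathbb R}\Big(\frac{2\pi^2}{\cosh2\pi\omega+\cos\pi m}\Big)^nd\omega.\tag{4.9}$$

By (2.6), $|\lambda|$ times the expression in parentheses is at most $1$, with equality possible only at $\omega=0$. After summation over $n$ this gives at worst an integrable logarithmic singularity.

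The integrand of $I_{2n}(x,t;m)$ has the same modulus as that of $I_{2n}(\operatorname{Re}x,0;m)$. Therefore

$$h(x,t)=\sum_{n\ge1}(-\lambda)^nI_{2n}(x,t;m)$$

converges absolutely for $\operatorname{Re}x>0$ and $t\in i\mathbb R$, uniformly in the disk $\pi^2|\lambda|\le\cos^2(\pi m/2)$. So do all its derivatives in $x$ and $t$, since they insert factors bounded by powers of $\sum r_j$.

*The expansion.* By (4.9) and (A.2),

$$h(x,0)=\frac{b^2-m^2}{4x}=-\frac{m_1m_2}{x}.$$

Since $h(sx,s^2t)=h(x,t)/s$, Taylor's formula in $t$ gives the required expansion of (2.7).

*The equation.* By uniform convergence it suffices to treat small $\lambda$. Following Rosales [15], put

$$Q_+=\sum_{n\ge0}(-\lambda)^nI_{2n+1}(x,t;m),\qquad Q_-=\lambda\sum_{n\ge0}(-\lambda)^nI_{2n+1}(x,-t;-m).$$

These series converge because the kernel $(r/r')^{m/2}/(r+r')$ is bounded on $L^2(0,\infty)$. They satisfy the nonlinear Schrödinger system

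$$u:=h_x=Q_+Q_-,\qquad J:=h_t=Q_+'Q_--Q_+Q_-',\qquad\pm\partial_tQ_\pm=Q_\pm''+2uQ_\pm .$$

These equations follow term by term, on cancelling the denominators $D_i=r_i+r_{i+1}$, from the identities

$$\sum_{j=1}^{2n}r_j=\sum_{i\text{ odd}}D_i,\qquad\sum_{j=1}^{2n}(-1)^{j-1}r_j^2=\sum_{i\text{ odd}}D_i\Big(\sum_{j\le i}r_j-\sum_{j>i}r_j\Big),$$

$$\Big(\sum_{j=1}^{2n+1}r_j\Big)^2-\sum_{j=1}^{2n+1}(-1)^{j-1}r_j^2=2\sum_{\substack{i<j\\ i\text{ odd},\ j\text{ even}}}D_iD_j .$$

We now make the similarity reduction (compare [4]). With $\kappa=1/(2t)$, homogeneity gives

$$J=-\kappa(xh)',\qquad Q_\pm''\pm\kappa\big(xQ_\pm'+(1\pm m)Q_\pm\big)+2uQ_\pm=0 .$$

Consequently

$$u''=2Q_+'Q_-'-\kappa xJ-2\kappa mu-4u^2,\qquad(Q_+'Q_-')'=\kappa J-\kappa mu'-2uu'.$$

Eliminating $Q_+'Q_-'$, we obtain

$$h''''+12h'h''+4\kappa mh''-\kappa^2(x^2h''+xh'-h)=0 .$$

At $t=-i/4$ we have $\kappa=2i$, and the rotation in (2.7) turns this into (2.3). ∎

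### 4.5 Proof of the results in Section 3

#### 4.5.1 Proof of Theorem 3.1

The definition of $S$ and equation (1.1) give

$$\varepsilon xY'=x(Y^2-1)-(\alpha-\varepsilon)Y+2SY^2,\qquad\varepsilon xS'=2\nu x+(\alpha-\varepsilon)S-2S(x+S)Y .$$

Put $\varphi=\frac{\varepsilon}{x}\big(\frac{\alpha-\varepsilon}2-(x+S)Y\big)$. Differentiating with the help of this system yields

$$\sigma'=\nu-S,\qquad S'=2\varphi S+2\varepsilon\nu,\qquad V:=\varphi'+\varphi^2=1-2(\sigma/x)'.$$

The second identity implies $S'''=4VS'+2V'S$, which is (2.1).

As $x\to i\infty$ we have $S\to\nu$ and $x(Y-1)\to(\alpha+\beta)/4$. So $\sigma\to\theta^2/2-1/8$ by (3.1), and $\sigma$ is normalized. At a pole $x_0$ of $y$ with residue $\varepsilon$ we have $S\sim x_0(x-x_0)^{-2}$, so $\sigma$ is singular there.

Under the assumptions of Theorem 2.2(i), Proposition 2.1 and Theorem 2.3 show that $\sigma$ is analytic for $|\arg x|\le\pi/2$.

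For the other half of $T$, consider $\overline{y(e^{i\pi}\bar x)}$. It is the tritronquée solution in the same sector with parameters $(-\alpha,-\beta)$, and the reflection reverses residues. Taking $-\varepsilon$ for this solution replaces $(\theta,\nu)$ by $(-\theta,-\nu)$, and $\sigma$ by its reflection. The assumptions are invariant under this change. Hence $\sigma$ is analytic in all of $T$.

The condition in (i) says exactly that $|\theta|,|\nu|\le\frac12$.

The condition in (ii) gives the second alternative of Theorem 2.2(i) for both signs of $\varepsilon$, so $y$ has no poles in $T$. It is also invariant under $(\alpha,\beta)\mapsto(-\beta,-\alpha)$, which corresponds to $y\mapsto1/y$. So $y$ has no zeros in $T$. ∎

#### 4.5.2 Proof of Theorems 3.3 and 3.4

Equation (1.2) is equivalent to

$$-\varepsilon N'=\frac{2N(N-k)}y+y(N-l).$$

From this and (3.2) we get $\sigma'=-2N-2\theta_1$ and the Jimbo–Miwa–Okamoto equations [9, 13]

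$$\sigma''^2=4(x\sigma'-\sigma)^2-4\prod_j(\sigma'+2\theta_j),\tag{4.10}$$

$$\sigma'''=4x(x\sigma'-\sigma)-6\sigma'^2+4\sum_j\theta_j^2.\tag{4.11}$$

At a pole $x_0$ of $y$ with residue $\varepsilon$ we have $N\sim\frac12(x-x_0)^{-2}$, so $\sigma$ is singular there. By (4.11), $\sigma$ has an expansion in odd powers of $x$ in $T$.

The map $\sigma(x)\mapsto i\sigma(ix)$ rotates $T$ by a right angle and changes the signs of the $\theta_j$ in (4.10). The assumptions of Theorems 2.2(ii) and 2.4 are invariant under this change. We may therefore take $n=0$.

*Case 1.* Here $\sigma\sim4x^3/27$, and the derivative of (4.11) is (2.2) for $H=\sigma-4x^3/27$.

The coefficient of $x^2$ in (4.11) shows that $H$ has no linear term. The constant terms in (4.11) and (4.10) give

$$\tfrac89=-\tfrac83c_1+4\sum\theta_j^2,\qquad0=-\tfrac{64}{27}c_3-32\,\theta_1\theta_2\theta_3 .$$

So $H$ is normalized. The condition in Theorem 3.3(i) is $\max|\theta_j|\le\frac13$, and Theorem 2.3(ii) proves part (i).

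If $\alpha=k=0$, part (i) applies to both signs of $\varepsilon$. If $|\alpha|<|k|<\frac12$, then for both signs $\max|\theta_j|<\frac12$ and

$$|\chi|^2=1-8\cos\pi k\,\sin\frac{\pi(|k|+\alpha)}2\,\sin\frac{\pi(|k|-\alpha)}2<1 .$$

This proves Theorem 3.3(ii).

*Cases 2 and 3.* For $j=1,2,3$ the function $N$ tends to $0,k,l$ respectively. Hence $H=\sigma+2\theta_jx=O(1/x)$, and (4.11) becomes

$$H'''=4x(xH'-H)-6H'^2-8mH'-8m_1m_2 .$$

The constant term gives $c_1=-m_1m_2$, and the derivative is (2.3). Theorem 2.4 now proves Theorem 3.4(i).

For Theorem 3.4(ii), choose $k=-A$ and $j=1$. Then $(m_1,m_2)=\big(-A,\frac12(\alpha-A+\varepsilon)\big)$, and the stated inequalities imply (2.6) for both signs of $\varepsilon$. ∎

#### 4.5.3 Proof of Corollary 3.6

The half-plane $\operatorname{Re}(we^{i\phi})\ge\delta$ lies in a closed subsector of the tritronquée sector and avoids the origin. So $h^\pm$ is analytic and $O(w^{-2})$ there. The contour of the inverse Laplace transform can therefore be moved to the boundary of this half-plane. This gives $H_0(p)=O(e^{\delta|p|})$ on $\arg p=\phi$, and (3.3) extends by analytic continuation. ∎

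## A Appendix

Let $F_0(a,b)$ be a kernel homogeneous of degree $-1$. In logarithmic variables it is unitarily equivalent to convolution with $f(s)=e^{s/2}F_0(e^s,1)$. Write $\hat f(\omega)=\int f(s)e^{-i\omega s}ds$. For $F_0=1/(\zeta a+\bar\zeta b)$ we have $f=1/\big(2\cosh(\frac s2+i\arg\zeta)\big)$, and so

$$\hat f(\omega)=\frac{\pi e^{-2\omega\arg\zeta}}{\cosh\pi\omega}.\tag{A.1}$$

**Lemma A.1.** *Let $f$ be a Schwartz function, let $x>0$, and let $F(a,b)=F_0(x+a,x+b)$. Suppose $\operatorname{Re}(1+F)\ge\delta>0$. Put $M=1+\hat f$ and*

$$\ell(s)=\frac1{2\pi}\int_{\mathbb R}e^{i\omega s}\log M(\omega)\,d\omega .$$

*Then $\gamma(0,0)=-\ell(0)/x$ and $(\partial_a-\partial_b)\gamma(0,0)=-2\ell'(0)/x^2$.*

*Proof.* The substitution $x+a=xe^s$ turns $1+F$ into the Wiener–Hopf operator with symbol $M$. Translating test functions to $+\infty$ shows that $\operatorname{Re}M\ge\delta$. So $\log M$ is a Schwartz function.

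Let $\tilde\gamma(s,s')=\sqrt{(x+a)(x+b)}\,\gamma(a,b)$, and put $\gamma_+(s)=\tilde\gamma(s,0)$ and $\gamma_-(s)=\tilde\gamma(0,s)$. Krein's factorization formula [10] states that

$$1+\int_0^\infty\gamma_\pm(s)e^{-zs}ds=\exp\Big(-\int_0^\infty\ell(\pm s)e^{-zs}ds\Big),\qquad \operatorname{Re}z>0.$$

Expanding as $z\to+\infty$ gives $\gamma_\pm(0)=-\ell(0)$ and $\gamma_\pm'(0)=\mp\ell'(0)+\frac12\ell(0)^2$. The lemma follows. ∎

For $a,b\in[-1,1]$,

$$\int_{\mathbb R}\log\frac{\cosh2\pi\omega+\cos\pi b}{\cosh2\pi\omega+\cos\pi a}\,d\omega=\frac\pi2(a^2-b^2).\tag{A.2}$$

This follows by differentiating in $b$, since $\int_{\mathbb R}d\omega/(\cosh2\pi\omega+\cos\pi b)=b/\sin\pi b$.

For the product $M$ in (4.8), with $\sum\theta_j=0$ and $|\operatorname{Re}\theta_j|<\frac12$,

$$\int_{\mathbb R}\log M\,d\omega=\frac{2\pi}3-3\pi\sum\theta_j^2,\qquad\int_{\mathbb R}\omega\log M\,d\omega=9\pi i\,\theta_1\theta_2\theta_3.\tag{A.3}$$

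By analyticity it suffices to prove this when the numbers $\omega_j=3i\theta_j$ are real. Use $\log2\cosh v=|v|+\log(1+e^{-2|v|})$ and $\sum\omega_j=0$. The two integrals then equal $\frac{2\pi}3+\frac\pi3\sum\omega_j^2$ and $-\frac\pi9\sum\omega_j^3$, which is (A.3).

For a different Fredholm determinant representation of a special $\mathrm{P_{IV}}$ tau function, see [3].
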